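# Inference for Continuous-Time Path-Specific Effects from a Few Randomly Timed Visits

Claude

*Autonomous unpublished manuscript*

**Summary.** Mediators and confounders keep changing between study visits, and the unrecorded changes can invalidate the edge g-formula applied to the recorded values. We determine how much can be learned about a path-specific effect from $m$ visits per subject when treatment is repeated and the intermediate variables form a non-Markov jump process. With no restriction on the intensities beyond upper and lower bounds, $m$ uniformly random visit times confine the effect to an interval of length $m^{-m}e^{O(m)}$. No adaptive design does better. Under a schedule common to all subjects, the worst-case length does not tend to zero. When the nuisance functions have bounded sectional variation, the minimax risk from $n$ subjects on a common schedule has order $n^{-1/2}+m^{-1}$. Over all designs it is $\exp\{-(1+o(1))\min(m\log m,\tfrac12\log n)\}$. Thus $(\tfrac12+o(1))\log n/\log\log n$ visits are necessary and sufficient for a nearly root-$n$ rate. Finally, slightly more than $\log^3 n$ visits attain the efficiency bound of continuous monitoring without a product-rate assumption, and order $\log^2 n$ visits are necessary.

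**Key words:** Causal mediation analysis; Discretization bias; Edge g-formula; Minimax rate; Partial identification; Study design.

## 1. Introduction

Path-specific effects (PSEs) measure the part of a treatment effect that travels along chosen causal pathways (Robins and Greenland, 1992; Pearl, 2001; Avin et al., 2005). In a longitudinal study, the variables on those pathways evolve and influence one another throughout follow-up, but they are measured at only a few visits. Anyone planning such a study must decide how many visits are needed and when they should take place.

When every variable in the causal graph is recorded, the theory is well developed. Edge-consistent PSEs are identified by the *edge g-formula* (Shpitser, 2013; Shpitser and Tchetgen Tchetgen, 2016). Efficient estimators were given for one mediator by Tchetgen Tchetgen and Shpitser (2012), for ordered mediators by Zhou (2022), and for repeated treatments with general sequences of intermediate variables by Ou, He and Nabi (2026).

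Changes between visits break the assumptions of this theory. An unrecorded mediator value affects both later mediator values and the outcome, which receive different treatment assignments. It therefore creates a recanting district. Aalen et al. (2016) showed that conclusions about mechanisms can depend strongly on the time resolution of the data. For total effects, Zhang et al. (2011) restored identification under added assumptions, and Adams et al. (2020) and Sun and Crawford (2023) studied discretization bias. Continuous-time methods avoid the bias by assuming that changes are recorded when they occur (Rytgaard et al., 2022; Ryalen et al., 2026; Deng et al., 2026).

Another literature treats intermittently observed processes. Panel data are commonly analyzed under a Markov assumption (Kalbfleisch and Lawless, 1985). Random sampling times are known to help: Poisson sampling determines the law of a process (Kingman, 1963), and random times permit estimation of Markov generators (Duffie and Glynn, 2004). These results need either an unbounded number of observations per path or Markov structure. To our knowledge, the accuracy attainable from $m$ visits under general history dependence has not been determined.

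We give three results. *First,* the smallest worst-case length of the identified set is $m^{-m}e^{O(m)}$. Uniformly random visit times attain it without smoothness or Markov assumptions. *Second,* we find the minimax exponent for estimation over all designs in a nonparametric bounded-variation model. On the logarithmic scale, $m$ well-randomized visits are worth $m^m$ visits on a common schedule. *Third,* polylogarithmically many visits give the same first-order inference as continuous monitoring. All upper bounds also cover total effects of time-varying treatments whose assignment depends on unrecorded history.

Section 2 defines the target and gives the identification result. Section 3 constructs the designs and estimators, Section 4 states their properties, and Section 5 discusses limitations. All proofs are in the Supplementary Materials.

## 2. Target parameter and identification

Follow-up is the interval $[0,1]$. Binary treatments $\mathbf A=(A_1,\dots,A_K)$ are decided at fixed times $0=d_1<\dots<d_K<d_{K+1}=1$. Block $k$ is $[d_k,d_{k+1})$, with time $1$ included in the last block. The intermediate process $X(t)=(X_1(t),\dots,X_J(t))$ is a right-continuous step function. The baseline vector $Z_0$ includes $X(0)$, and the outcome is $Y\in[0,1]$.

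Each $X_j$, and each coordinate of $Z_0$, takes values in a finite set or in $[0,1]$. Let $\nu_j$ be counting or Lebesgue measure on the range of $X_j$. Integrals against $\nu_j$ omit the current value of $X_j$. The history $H_t$ lists $Z_0$ and the time, component and new value of every jump up to $t$. Write $H=H_1$, let $N$ be the number of jumps, and let $t_1<\dots<t_N$ be their times.

We use a structural equation model with independent errors. The errors are $Z_0$, a uniform variable for each treatment and for $Y$, and one Poisson process for each $j$ with mean measure $dt\,\nu_j(dx)\,du$, $u\in[0,e^B]$. Here $B\ge1$ is a known constant.

- At a point $(t,x,u)$ of its Poisson process, $X_j$ jumps to $x$ if $u\le\lambda_j(t,x\mid\mathbf A,H_{t-})$. The intensity $\lambda_j$ depends only on treatments decided by time $t$.
- Treatment $A_k$ has conditional probabilities $\pi_k(\cdot\mid A_1,\dots,A_{k-1},H_{d_k-})$.
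- The outcome is a function of $\mathbf A$, $H$ and its own error, with conditional mean $\mu(\mathbf A,H)$.

Following Ou et al. (2026), an edge-consistent set of pathways $\rho$ is encoded by an assignment map. Component $j$ receives $\mathbf a_{k,j}\in\{0,1\}^k$ during block $k$, and the outcome receives $\mathbf a_Y\in\{0,1\}^K$. Solving the structural equations with these inputs defines $Y^\rho$. By Poisson thinning, the counterfactual history has the law $P^\rho$ with intensities $\lambda_j^\rho(t,x\mid h)=\lambda_j(t,x\mid\mathbf a_{k,j},h)$ in block $k$. This gives the continuous-time edge g-formula
$$
E(Y^\rho)=\psi(P)=\int\mu(\mathbf a_Y,h)\,dP^\rho(h).\tag{1}
$$
Here $P$ denotes the law of the full data together with fixed versions of $(\lambda,\pi,\mu)$. PSEs are contrasts of such means.

**Models.** The model $\mathcal M$ requires only $|\log\lambda_j|\le B$ and $|\log\pi_k|\le B$.

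For estimation we use the sectional variation norm (Gill et al., 1995; Rytgaard et al., 2022). Consider a function $f$ on histories with $r$ jumps, possibly with further arguments $(t,x,\mathbf a)$. Fix all discrete arguments and collect the continuous ones, including the jump times, in a vector $u$. Take the infimum of the total variation of signed measures $\alpha$ on the unit cube such that
$$
f(u)=\int\prod_l1\{u_l\ge b_l\}\,\alpha(db)\quad\text{for every admissible }u .
$$
Let $\|f\|_r$ be the maximum of this infimum over the discrete arguments.

The model $\mathcal M_{\rm v}\subset\mathcal M$ requires $\|\log\lambda_j\|_r$, $\|\log\pi_k\|_r$ and $\|\mu\|_r$ to be at most $B$ for all $r$. It also requires each continuous coordinate of $Z_0$ to have marginal density at most $e^B$. This model allows discontinuous hazards, arbitrary dependence on the sequence of past discrete states, and smooth dependence on sojourn times.

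**Observed data.** We always observe $Z=(Z_0,\mathbf A,Y)$. A visit at time $s>0$ reveals $X(s)$. A *design* chooses each subject's visits in chronological order. It may use randomization, the subject's data so far, and the data of earlier subjects. An *$m$-visit design* makes at most $m$ visits per subject. A *common schedule* uses the same $m$ nonrandom times for everyone.

The lower bounds, and only those, use the following condition. It holds, for example, for $E[Y\{1,M(0)\}]$ with a binary mediator process $M$.

**(L)** Some component $j$ is binary and $\mathbf a_{k,j}\ne\mathbf a_Y[1{:}k]$ for some $k$.

The *width* of a one-subject design over a model is the supremum of $|\psi(P)-\psi(P')|$ over pairs in the model with the same observed-data law. Throughout, $c$ and $C$ are positive constants that may change between occurrences. They depend only on $B$, the decision times, and the numbers and ranges of the variables.

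**Theorem 1 (Identification from $m$ visits).**

1. *If the $m$ visit times are independent of the full data and have a positive density on $\{0<s_1<\dots<s_m<1\}$, the width over $\mathcal M$ is at most $(C/m)^m$.*
2. *Under (L), every $m$-visit design has width at least $(c/m)^m$, even over $\mathcal M_{\rm v}$.*
3. *Under (L), every common schedule has width at least $c$ over $\mathcal M$ and at least $c/m$ over $\mathcal M_{\rm v}$.*

Part 3 limits every analysis of common-schedule data, including the edge g-formula applied to the visits. Part 1 rests on an interpolation identity, Lemma S1. Locating a jump might seem to need one visit on each side of it, but the identity shows that one visit per jump suffices at the population level. Only paths with more than $m$ jumps remain unresolved.

## 3. Statistical representations and estimators

### 3.1 A doubly robust representation

Let $v(t,h)$ be the $P^\rho$-mean of $\mu(\mathbf a_Y,H)$ given $H_t=h$. Let $\nabla_jv(t,x)$ be the change in $v(t,H_{t-})$ when a jump of $X_j$ to $x$ at time $t$ is appended. Write $N_j(dt,dx)$ for the jump measure of $X_j$.

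Let $p_t^\rho$ and $p_t^{\mathbf b}$ be the likelihoods of $H_{t-}$ given $Z_0$ under the intensities $\lambda^\rho$ and $\lambda(\cdot\mid\mathbf b,\cdot)$. Each is the product of the intensities at the jumps, times the exponential of minus the integrated total intensity (Jacod, 1975). For $t$ in block $k$ and $\mathbf b=\mathbf a_{k,j}$, put
$$
W_j(t)=\frac{1\{\mathbf A[1{:}k]=\mathbf b\}}{\prod_{i\le k}\pi_i(b_i\mid b_1,\dots,b_{i-1},H_{d_i-})}\,\frac{p_t^\rho}{p_t^{\mathbf b}} .
$$
Define $W_Y$ in the same way, with $\mathbf b=\mathbf a_Y$ and the whole history. Taking the weights from $P_1$ and $(\mu,\lambda^\rho,v)$ from $P_2$, set
$$
D(P_1,P_2)=v(0,Z_0)+W_Y\{Y-\mu(\mathbf a_Y,H)\}+\sum_j\iint W_j\,\nabla_jv\,\{N_j(dt,dx)-\lambda_j^\rho\,\nu_j(dx)\,dt\}.
$$
Write $PF$ for the mean of $F$ under $P$, and $P_nF$ for its sample mean.

**Lemma 1.** *For $P,P'\in\mathcal M$, $PD(P,P')=PD(P',P)=\psi(P)$.*

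The function $D(P,P)-\psi(P)$ is the nonparametric efficient influence function under continuous monitoring. It is the analogue of those of Ou et al. (2026) and Deng et al. (2026), and we claim no novelty for it. The difficulty is that it cannot be evaluated from visit data.

An *atom of order $r$* is a function
$$
F=Y^e\,1\{N=r,\text{ the discrete arguments take prescribed values}\}\prod_l1\{u_l\ge b_l\},\qquad e\in\{0,1,2\}.
$$
Its *thresholds* are the $r$ numbers $b_l$ attached to the jump times. Atoms and $D$ are set to zero on step paths in which two components change at once. Call $G$ *tame* if $G=\sum_r\int F\,\alpha_r(dF)$, where $\alpha_r$ is a signed measure on the atoms of order $r$ with total variation at most $\Gamma^{r+1}$.

**Lemma 2.** *For a sufficiently large constant $\Gamma$, both $D(P_1,P_2)$ and its square are tame for all $P_1,P_2\in\mathcal M_{\rm v}$.*

It therefore suffices to estimate the means of all atoms under one design.

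### 3.2 Visit designs

Divide $(0,1]$ into $M$ equal cells $(a,b]$ of depth $0$. The two halves of a cell are its children. A *forest* $\mathcal T$ is a finite set of cells closed under taking parents. Its *tips* are its cells with no child in $\mathcal T$. The tips are disjoint and determine $\mathcal T$. The *grid* of $\mathcal T$ consists of the points $i/M$, $1\le i\le M$, and the midpoints of the cells in $\mathcal T$.

Let $F_{\mathcal T}$ be $F$ evaluated at the path obtained by carrying forward the values of $X$ at time $0$ and at the grid points. Define
$$
\Delta_{\mathcal T}F=\sum_{\mathcal S\subset{\rm tips}(\mathcal T)}(-1)^{|\mathcal S|}F_{\mathcal T\setminus\mathcal S},
\qquad\text{so that}\qquad
F_{\mathcal T}=\sum_{\text{forests }\mathcal U\subset\mathcal T}\Delta_{\mathcal U}F.\tag{2}
$$
Sampling the terms of a telescoping sum, and using mixed differences, are ideas from multilevel Monte Carlo (Giles, 2008; Rhee and Glynn, 2015; Haji-Ali et al., 2016). Indexing the terms by forests lets us reach fine time scales without monitoring any subject densely. Both designs below draw all visit times at enrolment, independently across subjects.

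**Sparse design.** Take $M=m\ge3$ and let $Q(\mathcal T)=\prod_{I\in{\rm tips}(\mathcal T)}2^{-{\rm depth}(I)}$. Among forests with at most $m$ tips and $Q\ge m^{-m}$, draw one with probability proportional to $Q$. Then visit a subset of its grid, chosen uniformly among subsets of size at most $m$.

**Lemma 3.** *For each atom $F$ of order at most $m$, there is a statistic $F^\sharp$ of one subject's data under the sparse design such that, for all $P\in\mathcal M$,*
$$
|EF^\sharp-PF|\le(\log m)^{Cm}m^{-m},\qquad E(F^\sharp)^2\le(\log m)^{Cm}.
$$

**Branching design.** Let $L=\lceil\log_2n\rceil$. Put each cell of depth $0$ in a random forest $\mathbf T$ with probability $1/2$. Include each child of an included cell independently with probability $1/2$, down to depth $L-1$. Visit the whole grid of $\mathbf T$, which has $M+ML/2$ points on average. Put
$$
\widehat F=\sum_{\mathcal T\subset\mathbf T}2^{|\mathcal T|}\Delta_{\mathcal T}F .
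$$

**Lemma 4.** *Fix $\Theta\ge1$, and let $c,C$ also depend on $\Theta$. If $L/M\le c$, then for all $P\in\mathcal M$ and all atoms $F$ of order $r$,*
$$
E(\widehat F-F)^2+E(F_\varnothing-F)^2\le C\Theta^{-r}L/M,\qquad|E(\widehat F-F)|\le C\Theta^{-r}2^{-L}/M .
$$

### 3.3 Estimators

Let $r_n=\lceil\log n/\log\log n\rceil$. Let $F^\flat$ be the atom $F$ with every $b_l$ rounded up to a multiple of $1/n$. For rounded atoms of order $r\le r_n$, define an estimate $\mathbb S(F)$ of $PF$ as follows. Here MoM is the median of means with $\lceil C(r+1)\log n\rceil$ groups.

- For the equally spaced common schedule, take $M=m$ and $\mathbb S(F)=P_nF_\varnothing$.
- For the sparse design, take $\mathbb S(F)={\rm MoM}(F^\sharp)$ if $r\le m$, and $0$ otherwise.
- For the branching design, take $\mathbb S(F)=P_nF_\varnothing+{\rm MoM}(\widehat F-F_\varnothing)$.

Fix one representation of each tame $G$, and put
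$$
\mathbb S(G)=\sum_{r\le r_n}\int\mathbb S(F^\flat)\,\alpha_r(dF),\qquad
\|\mathbb S-P\|_*=\sum_{r\le r_n}\Gamma^{r+1}\max_F|\mathbb S(F)-PF|,
$$
where the maximum is over rounded atoms of order $r$. With $\mathcal C=\{P'\in\mathcal M_{\rm v}:\|\mathbb S-P'\|_*\le\eta\}$, define
$$
\widehat\psi=\inf_{P_1\in\mathcal C}\ \sup_{P_2\in\mathcal C}\ \mathbb S\{D(P_1,P_2)\},\tag{3}
$$
truncated to $[0,1]$ and set to $1/2$ if $\mathcal C$ is empty. We take $\eta=n^{-1/4}$ for the branching design and $\eta=\infty$ otherwise. The inf–sup over weights and value functions follows Jiang and Huang (2020). Rounding the values $\mathbb S(F)$ to multiples of $1/n$ makes (3) measurable and affects no bound below.

## 4. Inference and asymptotic properties

Let $R_n(m)$ be the infimum of $\sup_{P\in\mathcal M_{\rm v}}E|\widehat\psi-\psi(P)|$ over all $m$-visit designs and all estimators based on $n$ subjects. Let $R_n^{\rm com}(m)$ be the same infimum over common schedules.

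**Theorem 2 (Minimax risk).** *Assume (L). Then*
$$
c\,(n^{-1/2}+m^{-1})\le R_n^{\rm com}(m)\le C\,(n^{-1/2}+m^{-1}).
$$
*For $m\ge3$ and $n\ge m^{2m}$,*
$$
c^m\,m^{-m}\le R_n(m)\le(\log m)^{Cm}\,m^{-m},
$$
*and (3) attains the upper bound under the sparse design. As $m,n\to\infty$ in any manner,*
$$
\log\{1/R_n(m)\}=(1+o(1))\min\{m\log m,\ \tfrac12\log n\}.
$$

**Corollary 1.** *Under (L), if $m\sim\gamma\log n/\log\log n$ with $\gamma>0$, then $R_n(m)=n^{-\min(\gamma,1/2)+o(1)}$.*

Somewhat more visits remove the $o(1)$ and permit Wald inference.

**Theorem 3 (Efficiency).** *Use the branching design.*

1. *Let $M\ge L^2$, and stop visiting a subject after $11ML$ visits, setting $\widehat F=0$ for that subject if grid points remain. Then (3) has risk at most $Cn^{-1/2}$ over $\mathcal M_{\rm v}$. If $M/L^2\to\infty$, then for each $P\in\mathcal M_{\rm v}$,*
$$
\widehat\psi=P_nD(P,P)+o_p(n^{-1/2}),\qquad
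\sqrt n\{\widehat\psi-\psi(P)\}\rightsquigarrow N\big(0,{\rm Var}_PD(P,P)\big).\tag{4}
$$
*For any $\widetilde P\in\mathcal C$, ${\rm Var}_{\widetilde P}D(\widetilde P,\widetilde P)$ consistently estimates the limiting variance.*
2. *Suppose only that $M/L\to\infty$. Let $\widehat P\in\mathcal M_{\rm v}$ be fitted on independent data, with $D(\widehat P,\widehat P)\to D(P,P)$ in $L^2(P)$ in probability and $PD(\widehat P,\widehat P)-\psi(P)=o_p(n^{-1/2})$. Then the one-step estimator $P_n\widehat D(\widehat P,\widehat P)$ satisfies (4).*

Part 1 needs slightly more than $\log^3n$ visits and no nuisance-rate assumption. Part 2 needs slightly more than $\log^2n$ visits on average. Its rate assumption is the usual product condition, because Lemma 1 gives
$$
PD(\widehat P,\widehat P)-\psi(P)=E\{(\widehat W_Y-W_Y)(\mu-\widehat\mu)\}+\sum_jE\iint(\widehat W_j-W_j)\,\nabla_j\widehat v\,(\lambda_j^\rho-\widehat\lambda_j^\rho)\,d\nu_j\,dt ,
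$$
where hats on nuisance functions denote their values under $\widehat P$.

**Theorem 4 (Visits needed for the root-$n$ rate).** *Assume (L). Suppose each subject's expected number of visits is at most $m\ge1$ under every $P\in\mathcal M_{\rm v}$. Then, for large $n$, every estimator has worst-case risk at least $c\log n/\sqrt{nm}$ over $\mathcal M_{\rm v}$.*

The two laws in the proof have nuisance functions within $O(n^{-3/8})$ of each other. The order $\log^2n$ is therefore necessary even when the product condition holds.

## 5. Discussion

Discretization bias in longitudinal mediation depends far more on whether visit times are randomized than on how many visits there are. Under (L), the comparison is as follows.

| | Common schedule | Best design |
|---|---|---|
| Width over $\mathcal M$ | at least $c$ | $m^{-m}e^{O(m)}$ |
| Visits for risk $n^{-1/2+o(1)}$ | $n^{1/2-o(1)}$ | $(\tfrac12+o(1))\log n/\log\log n$ |
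| Visits for risk $O(n^{-1/2})$ | order $\sqrt n$ | between orders $\log^2n$ and $\log^3n$ |

The results have several limits. We close the logarithmic gap in the last row only under the product condition, with visits counted on average. The constants are not optimized, we make no claim that (3) is fast to compute, and we report no numerical study. The designs sometimes place visits very close together and assume error-free measurements. The intermediate variables may be continuous-valued but must change by jumps, so diffusions are not covered. Finally, randomized timing does not remove the need for independent structural errors in interpreting (1).

---

# Supplementary Materials

## S1. Standard facts

**(F1)** The jump times are contained in a Poisson process whose rate $\Lambda$ is $e^B$ times the total mass of the $\nu_j$. On $\{N=r\}$ they have joint density at most $\Lambda^r$. Also $P(N\ge r)\le\Lambda^r/r!$.

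**(F2)** For i.i.d. variables with variance $\sigma^2$, the median of $b\le n$ group means is within $C\sigma\sqrt{b/n}$ of the mean with probability at least $1-e^{-b/8}$ (Lugosi and Mendelson, 2019, Theorem 2). There are at most $n^{C(r+1)}$ rounded atoms of order $r$. So, with probability at least $1-1/n$, all MoM errors in Section 3.3 are at most $C\sigma\{(r+1)\log n/n\}^{1/2}$, each with its own $\sigma$.

**(F3)** The atoms of order $r$ form a union of at most $C^{r+1}$ VC-subgraph classes of index at most $C(r+1)$, with envelope $1\{N\ge r\}$. The same holds for the functions $F_\varnothing$. The uniform-entropy maximal inequality (van der Vaart and Wellner, 1996, Theorem 2.14.1) gives, for either class,
$$
\big[E\sup_F|(P_n-P)F|^2\big]^{1/2}\le C^{r+1}(n\,r!)^{-1/2}.
$$

## S2. Proofs

### S2.1 Identification results

**Proof of Lemma 1.** Consider $D(P',P)$. The weight $W_j$ is predictable, and wherever it is nonzero $N_j$ has intensity $\lambda_j^\rho$. The stochastic integrals and the outcome residual therefore have mean zero, which leaves $Ev(0,Z_0)=\psi(P)$. All terms are integrable by (F1), since they are bounded by $C^{N+1}$.

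For $D(P,P')$, use primes for the functions of $P'$. Conditioning on the first jump after $t$ shows that $v'(\cdot,h)$ is absolutely continuous with derivative $-\sum_j\int\nabla_jv'\,\lambda_j'^\rho\,d\nu_j$. Hence, along every path,
$$
\mu'(\mathbf a_Y,H)-v'(0,Z_0)=\sum_j\iint\nabla_jv'\,\{N_j(dt,dx)-\lambda_j'^\rho\,d\nu_j\,dt\}.\tag{S1}
$$
The likelihood factorization gives $E\{W_j(t)g(H_{t-})\}=E_{P^\rho}g(H_{t-})$, and likewise for $W_Y$. Therefore
$$
PD(P,P')=E_{P^\rho}\Big[v'(0,Z_0)+(\mu-\mu')(\mathbf a_Y,H)+\sum_j\iint\nabla_jv'\,(\lambda_j^\rho-\lambda_j'^\rho)\,d\nu_j\,dt\Big].
$$
Taking the $P^\rho$-mean of (S1) reduces this to $E_{P^\rho}\mu(\mathbf a_Y,H)=\psi(P)$. ∎

**An interpolation identity.** Let $F$ be any function of $Z$ and a step path. Given times $S=\{s_1<\dots<s_k\}$ and state vectors $x_1,\dots,x_k$, start from the constant path $X(0)$ and proceed through $i=1,\dots,k$:

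- If $x_i$ equals the final value of the current path, abandon the run.
- Otherwise either *accept*, adding a jump to $x_i$ at $s_i$, or *reject*, leaving the path unchanged.

Let $c_F(S,x)$ be the sum, over completed runs, of $(-1)^{\#\text{rejections}}$ times $F$ at the resulting path. It has at most $2^k$ terms, and each evaluates $F$ at a path whose jump times lie in $S$.

**Lemma S1.** *Let $\xi_s=\delta_{X(s)}-\delta_{X(s-)}$. For every step path $X$,*
$$
F(X)=\sum_S\int c_F(S,x)\prod_{s\in S}\xi_s(dx_s),\tag{S2}
$$
*where $S$ ranges over the subsets of the jump times of $X$.*

*Proof.* For a path $\omega$, let $\omega^{s,x}$ equal $\omega$ before $s$ and $x$ from $s$ on. On formal linear combinations of paths define
$$
U_s\omega=\int1\{x\ne\omega(1)\}\,(\omega^{s,x}-\omega)\,\xi_s(dx).
$$
If $\omega$ is $X$ stopped just before its jump at $s$, the indicator removes the point mass at $X(s-)$. Then $(I+U_s)\omega$ is $X$ stopped at $s$. Thus $X=(I+U_{t_N})\cdots(I+U_{t_1})\omega_0$, where $\omega_0$ is the constant path. Expand the product and apply $F$ linearly. ∎

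**Proof of Theorem 1, part 1.** Suppose $P$ and $P'$ have the same observed-data law. Then $(Z,X(s_1),\dots,X(s_m))$ has the same law under both for almost every $s$. This extends to every $s$, because $P\{X(s)\ne X(s')\}\le\Lambda|s-s'|$.

Let $F=D(P,P')$. By Lemma 1, $\psi(P)-\psi(P')=(P-P')F$. Let $F^{(k)}$ be the sum of the terms in (S2) with $|S|=k$. Then $PF^{(k)}$ is the integral of the bounded function $c_F$ against the finite signed measure
$$
E\sum_{s_1<\dots<s_k}\delta_Z\otimes\bigotimes_{i\le k}(\delta_{s_i}\otimes\xi_{s_i}).
$$
For $a_1<b_1<\dots<a_k<b_k$, telescoping shows that its value on $E_0\times\prod_i\{(a_i,b_i]\times E_i\}$ is
$$
E\Big[1\{Z\in E_0\}\prod_{i\le k}\big(1\{X(b_i)\in E_i\}-1\{X(a_i)\in E_i\}\big)\Big].
$$
Expanding the product gives $2^k$ probabilities, each involving only $k$ times. These product sets form a generating $\pi$-system, and countably many of them cover the region $0<s_1<\dots<s_k<1$. Hence $PF^{(k)}=P'F^{(k)}$ for $k\le m$.

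Since $|F|\le C^{N+1}$,
$$
\Big|F-\sum_{k\le m}F^{(k)}\Big|\le1\{N>m\}\sum_k\binom Nk4^kC^{N+1}=1\{N>m\}\,5^NC^{N+1}.
$$
By (F1), the mean of this bound is at most $(C/m)^m$ under either law. ∎

**A base law for the lower bounds.** Take $j,k$ from (L). Write $\mathbf b=\mathbf a_{k,j}$, let $[d,d')$ be block $k$, and put $T=d'-d$. In the base law all intensities equal $1$, the treatments are fair coins, $X_j(0)=0$, and the other baseline coordinates are independent and uniform. Let $\tau_1<\tau_2<\cdots$ be the jump times of $X_j$, with absent jumps placed at $\infty$.

The outcome is Bernoulli, with mean $1/2$ unless $\mathbf A=\mathbf a_Y$. We perturb only $\lambda_j$, only in block $k$, and only in the arm $\mathbf A[1{:}k]=\mathbf b$. By (L), that arm excludes $\mathbf A=\mathbf a_Y$, and in it $X_j$ will be independent of all other variables. After conditioning on those variables, on earlier subjects and on the design's randomization, the design becomes a deterministic rule for querying $X_j$.

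**Proof of Theorem 1, parts 2 and 3.** Let $t^*=d+T/2$, and take disjoint intervals $I_1<\dots<I_p$ in $[d,t^*)$, closed on the left and open on the right. Let $h_i$ equal $1$ on the first half of $I_i$, $-1$ on the second half, and $0$ elsewhere. Put
$$
\sigma=1\{\tau_{p+1}\ge t^*\}\prod_{i\le p}h_i(\tau_i),\qquad\varepsilon=4^{-p}/8 .
$$
The variable $\sigma$ is determined before $t^*$, and $\|\sigma\|_r\le4^p$. Under $P^\pm$, set $\lambda_j=1\pm\varepsilon\sigma$ on $[t^*,d')$ in arm $\mathbf b$. Under both laws set
$$
\mu(\mathbf a_Y,H)=\tfrac12+\varepsilon\sigma\,1\{\tau_{p+1}\ge d'\}.
$$
A product of orthant indicators is an orthant indicator, so the norm is submultiplicative. Since $\|\lambda_j-1\|_r\le1/4$, the logarithmic series gives $P^\pm\in\mathcal M_{\rm v}$. Given $\sigma\ne0$, the counterfactual probability of no jump of $X_j$ in $[t^*,d')$ is $\exp\{-(1\pm\varepsilon\sigma)T/2\}$. Therefore
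$$
|\psi(P^+)-\psi(P^-)|=2\varepsilon e^{-T/2}\sinh(\varepsilon T/2)\,P(\sigma\ne0)\ge c\,\varepsilon^2\prod_i|I_i|.\tag{S3}
$$

Fix a set of times that misses the interior of some $I_i$. On $\{\sigma\ne0\}$, reflect $\tau_i$ within $I_i$. This preserves the law of the path before $t^*$ and, almost surely, its values at the given times and at $t^*-$. It reverses the sign of $\sigma$. So $X_j$ has the same joint law at those times under $P^+$ and $P^-$.

For part 2, take $p=m+1$ intervals of length $T/(2p)$. Any $m$ times miss one of them. A deterministic adaptive rule is a binary decision tree, and each leaf is an event involving at most $m$ fixed times. The two observed laws therefore coincide, and (S3) is at least $(c/m)^m$.

For part 3, take $p=1$, with $I_1$ a gap in the schedule of length at least $T/\{2(m+1)\}$. This gives $c/m$. Over $\mathcal M$, instead let $h_1$ be the sum of the sign functions of all the gaps into which the schedule cuts $[d,t^*)$. Reflecting $\tau_1$ within its own gap again shows that the observed laws coincide. Now $P(\sigma\ne0)\ge c$, so the width is at least $c$. ∎

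### S2.2 Estimation results

**Proof of Lemma 2.** Submultiplicativity gives $\|e^f\|_r\le e^{\|f\|_r}$. The following linear operations can be checked on single orthant indicators.

Setting two arguments equal, or integrating against $\nu_j$, multiplies the norm by at most a constant. Summing a function $f$ over the jumps, integrating it over time, or evaluating it at $H_{d_k-}$ gives a function whose order-$r$ norm is at most $C(r+1)\max_{i\le r}\|f\|_i$. Indeed, each result is a sum of at most $r+1$ terms, and both
$$
\int_{t_i}^{t_{i+1}}1\{u\ge b\}\,du=(t_{i+1}-b)_+-(t_i-b)_+\qquad\text{and}\qquad1\{t_i<d_k\le t_{i+1}\}
$$
have norm at most $2$. The logarithms of the likelihoods and treatment probabilities in $W_j$ and $W_Y$ thus have norm at most $C(r+1)$. The weights have norm at most $C^{r+1}$.

Expand $v(t,h)$ according to the number $s$ of jumps after $t$. The $s$th integrand is a product of $\mu$, of $s$ intensities, and of $s+1$ exponentials of integrated intensities. Each intensity and each exponential has norm at most $C$. Integrating an orthant indicator over $t<u_1<\dots<u_s\le1$ gives a continuous monotone function of $t$ bounded by $1/s!$, whose norm is at most $2/s!$. Hence
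$$
\|v\|_r\le\sup_i\|\mu\|_i\sum_s\frac{C^{s+1}}{s!}\le C\sup_i\|\mu\|_i.\tag{S4}
$$

It follows that $D$ and $D^2$ are polynomials of degree at most $2$ in $Y$ whose coefficients have norm at most $C^{r+1}$. There are at most $C^{r+1}$ values of the discrete arguments, which proves the lemma. ∎

We take $\Gamma$ large enough that the same argument also makes the function (S9) below tame.

**The forest expansion.** To verify (2), expand its right side and collect the coefficient of $F_{\mathcal V}$ for a forest $\mathcal V\subset\mathcal T$. It is $\sum_{\mathcal S}(-1)^{|\mathcal S|}$, over subsets of the topmost cells of $\mathcal T\setminus\mathcal V$. This vanishes unless $\mathcal V=\mathcal T$.

Fix an atom $F$ of order $r$. Call a cell *active* if it contains two jumps, or a jump and a threshold. Splitting an inactive cell changes at most one recorded jump time, and does not move it across a threshold. Pairing terms in the definition of $\Delta_{\mathcal T}F$ therefore gives, for a forest with $k$ tips and any step path,
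$$
|\Delta_{\mathcal T}F|\le2^k\,1\{N\ge r,\text{ every tip is active}\}.\tag{S5}
$$

If a cell of depth $\ell$ is active, some $t_i$ shares it with $t_{i-1}$ or with a threshold. Given the other jump times, this confines $t_i$ to a set of measure at most $(r+1)2^{-\ell}/M$. By (F1), for each fixed $\Theta$,
$$
P(N\ge r,\text{ some cell of depth }\ell\text{ is active})\le\sum_{s\ge r\vee1}\frac{s\Lambda^s}{(s-1)!}\,\frac{(r+1)2^{-\ell}}M\le C\Theta^{-r}\frac{2^{-\ell}}M.\tag{S6}
$$

**Proof of Lemma 3.** Write $\Omega$ for $(\log m)^{Cm}$, with $C$ changing between occurrences. It absorbs $C^m$ and fixed powers of $m$.

For a cell $I$, let $q_I=2^{-{\rm depth}(I)}=m|I|$. Give $I$ *type* $e_I=1$ if it contains a threshold, and $e_I=2$ otherwise. For a forest, let $Q_e$ be the product of $q_I$ over its tips of type $e$, so that $Q=Q_1Q_2$.

Put $\beta=1/\log_2m$, so that $m^\beta=2$. At each depth, $\sum_Iq_I^{e_I-1}\le m+r\le2m$. Summing a geometric series over depths gives $\sum_Iq_I^{e_I-1+\beta}\le Cm\log m$. Since the tips determine the forest,
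$$
\sum_{\mathcal T\text{ with }k\text{ tips}}Q_2Q^\beta\le\frac{(Cm\log m)^k}{k!}.\tag{S7}
$$

Let $\mathfrak F$ be the family of forests used by the design. On $\mathfrak F$ we have $Q^\beta\ge2^{-m}$, so $\sum_{\mathfrak F}Q\le\sum_{\mathfrak F}Q_2\le\Omega$. The grid of each such forest has $g\le2m+m\log_2m$ points, and hence at most $(eg/m)^m\le\Omega$ subsets of size at most $m$. The design therefore selects each possible pair of a forest and a visit set $V$ with probability $p(\mathcal T,V)\ge Q/\Omega$.

*Step 1: discard forests outside $\mathfrak F$.* Almost surely only finitely many cells are active, so $F=\sum_{\mathcal T}\Delta_{\mathcal T}F$. By (S5) and Poisson domination, $E|\Delta_{\mathcal T}F|\le(C/m)^kQQ_2$. By (S7), forests with $k>m$ contribute at most $\sum_{k>m}(C\log m)^k/k!\le\Omega m^{-m}$. If $Q<m^{-m}$, then $Q\le(2/m)^mQ^\beta$. So the other forests outside $\mathfrak F$ also contribute at most $\Omega m^{-m}$.

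*Step 2: expand each remaining difference.* Fix $\mathcal T\in\mathfrak F$ and let $G=\Delta_{\mathcal T}F$. This function depends on $X$ only through the path carried forward from the grid of $\mathcal T$. Applying Lemma S1 to that path gives
$$
G=\sum_{S\subset\text{grid}}G_S,\qquad G_S=\int c_G(S,x)\prod_{s\in S}\{\delta_{X(s)}-\delta_{X(s^-)}\}(dx_s),
$$
where $s^-$ is the preceding grid point, or $0$.

Each tip contains exactly two grid points, and $c_G(S,\cdot)$ evaluates $G$ only at paths with jumps in $S$. By (S5), $G_S\equiv0$ unless $S$ contains at least $e_I$ points of every tip $I$. We consider only such $S$. Moreover, $|G_S|\le2^k4^{|S|}$, and $G_S=0$ unless $X$ jumps in every $(s^-,s]$ with $s\in S$. Thus
$$
E|G_S|\le2^m(4\Lambda/m)^{|S|}QQ_2 .
$$

Retain $S$ if $|S|+\log_m(1/Q)+2\le m$, and discard it otherwise. There are two kinds of discarded sets.

- If $|S|\le m-2$, then $Q\le(2/m)^{m-2-|S|}Q^\beta$. Hence $E|G_S|\le\Omega m^{-m}Q_2$, and there are at most $\Omega$ such sets.
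- The sets with $|S|\ge m-1$ together contribute at most $2^mQ_2\sum_{s\ge m-1}(4\Lambda g/m)^s/s!\le\Omega m^{-m}Q_2$.

Summing over $\mathfrak F$, all discarded terms have total $L^1$ norm at most $\Omega m^{-m}$.

*Step 3: express each retained term through $m$ visits.* For $e=1,2$, select $\lceil\log_m(1/Q_e)\rceil$ tips of type $e$, or all of them if there are fewer. Every cell has length at most $1/m$. In either case, the lengths of the selected tips of type $e$ therefore have product at most $Q_e$.

In each selected tip $I$, keep intact $e_I$ of the factors $\delta_{X(s)}-\delta_{X(s^-)}$ with $s\in S\cap I$. These involve $e_I+1$ times. Expand every other factor into its two point masses. This writes $G_S$ as a sum of at most $2^m$ terms, each bounded by $C^m$. Each term depends on $Z$ and on the values of $X$ at no more than
$$
|S|+\#\{\text{selected tips}\}\le|S|+\log_m(1/Q)+2\le m
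$$
times. It vanishes unless $X$ jumps in every interval kept intact. Its second moment is therefore at most $C^mQ_1Q_2^2=C^mQQ_2$.

*Step 4: weight by the design.* Let $G_{\mathcal T,V}$ be the sum of the terms from Step 3 whose set of positive times is $V$. There are at most $\Omega$ of them, so $EG_{\mathcal T,V}^2\le\Omega QQ_2$. When the design draws $(\mathcal T,V)$, put $F^\sharp=G_{\mathcal T,V}/p(\mathcal T,V)$. Steps 1 and 2 bound its bias, and
$$
E(F^\sharp)^2=\sum_{\mathcal T,V}\frac{EG_{\mathcal T,V}^2}{p(\mathcal T,V)}\le\Omega\sum_{\mathfrak F}Q_2\le\Omega .\qquad∎
$$

**Proof of Lemma 4.** A forest whose cells have depth less than $L$ is contained in $\mathbf T$ with probability $2^{-|\mathcal T|}$. By (2), the conditional mean of $\widehat F$ given the full data is $F_{\mathcal T_L}$, where $\mathcal T_L$ contains all such cells. This equals $F$ unless $N\ge r$ and some cell of depth $L$ is active. So (S6) bounds the bias. With $\ell=0$, it also bounds $E(F_\varnothing-F)^2$.

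It remains to bound $E(\widehat F-F_\varnothing)^2$. Let $n_i$ count the cells of depth less than $L$ that contain $t_i$ together with $t_{i-1}$ or a threshold. These cells form a nested chain, and every active cell of depth less than $L$ belongs to one of the chains.

Given a forest with active tips, assign each tip to the first chain containing it. Distinct tips receive distinct chains. Let $e_i$ be one plus the depth of the tip assigned to chain $i$, or $0$ if there is none. The vector $(e_i)$ determines the forest, and $|\mathcal T|\le\sum_ie_i$. By Minkowski's inequality and (S5), the conditional $L^2$ norm of $\widehat F-F_\varnothing$ is at most
$$
\sum_{\varnothing\ne\mathcal T\subset\mathcal T_L}2^{|\mathcal T|/2}|\Delta_{\mathcal T}F|\le1\{N\ge r\}\sum_{\varnothing\ne S\subset\{1,\dots,N\}}\ \prod_{i\in S}w_i,\qquad w_i=2\sum_{e=1}^{n_i}2^{e/2}.
$$
Its square is at most $1\{N\ge r\}2^N\sum_{S\ne\varnothing}\prod_{i\in S}w_i^2$, and $w_i^2\le50\cdot2^{n_i}1\{n_i\ge1\}$.

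Fix $N=s\ge r$ and one of the at most $4^s$ interlacings of the jump times with the thresholds. A cell containing $t_i$ and a threshold then contains one of two specified thresholds, the neighbours of $t_i$. We may define $n_i$ using only these two and $t_{i-1}$. For any $t_{i-1}$, this gives
$$
\int w_i^2\,dt_i\le50\sum_{e=1}^L2^e\cdot\frac{3\cdot2^{1-e}}M=\frac{300L}M=:\kappa .
$$
Now apply (F1). Drop the order constraints involving $t_i$, $i\in S$, and integrate these variables in decreasing order of $i$. The remaining times are still ordered and contribute $1/(s-|S|)!$. Therefore
$$
E(\widehat F-F_\varnothing)^2\le\sum_{s\ge r}(16\Lambda)^s\sum_{l=1}^s\frac{\kappa^l}{(s-l)!}\le\Theta^{-r}e^{16\Lambda\Theta}\sum_{l\ge1}(16\Lambda\Theta\kappa)^l\le C\Theta^{-r}\frac LM ,
$$
provided $L/M\le c$. ∎

### S2.3 Inference results

By (F1) and the baseline density bound, each continuous argument falls in a given interval of length $1/n$ with probability at most $C/n$. So $|P(F-F^\flat)|\le C(r+1)/n$. We also have $\Gamma^{r_n}=n^{o(1)}$ and $r_n!=n^{1-o(1)}$. Uniformly over $P\in\mathcal M_{\rm v}$ and tame $G$, it follows that
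$$
|\mathbb S(G)-PG|\le\|\mathbb S-P\|_*+n^{-1+o(1)}.
$$
When $P\in\mathcal C$, the inf–sup in (3) lies between
$$
\inf_{P_1\in\mathcal C}\mathbb S\{D(P_1,P)\}\qquad\text{and}\qquad\sup_{P_2\in\mathcal C}\mathbb S\{D(P,P_2)\}.\tag{S8}
$$
Lemmas 1 and 2 then give $|\widehat\psi-\psi(P)|\le\|\mathbb S-P\|_*+n^{-1+o(1)}$. In the upper bounds we may assume that $n$ is large, since the risk never exceeds $1$.

**Proof of Theorem 2 and Corollary 1.** For the equally spaced schedule, (F3) and (S6) with $\Theta=2\Gamma$ give $E\|\mathbb S-P\|_*\le C(n^{-1/2}+m^{-1})$.

For the sparse design, apply Lemma 3 and (F2) to orders $r\le m$, and (F1) to larger orders. With probability at least $1-1/n$,
$$
\|\mathbb S-P\|_*\le(\log m)^{Cm}\{m^{-m}+(\log n/n)^{1/2}\}.
$$
For $n\ge m^{2m}$ we have $\log n/n\le2m\log m\cdot m^{-2m}$. This proves the upper bounds.

The pairs constructed for Theorem 1 are indistinguishable for every sample size. They give the lower bounds $(c/m)^m$ and $c/m$. Comparing independent Bernoulli outcomes with means $\tfrac12\pm cn^{-1/2}$ gives the lower bound $cn^{-1/2}$ for every design.

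Finally, let $m_n$ be the largest integer with $m_n^{2m_n}\le n$, so that $m_n\log m_n\sim\tfrac12\log n$. For $m\le m_n$, the bounds just proved give $\log\{1/R_n(m)\}\sim m\log m$. For $m>m_n$, use $cn^{-1/2}\le R_n(m)\le R_n(m_n)$. The corollary follows because $m\log m\sim\gamma\log n$. ∎

**Proof of Theorem 3, part 1.**

*The cap is rarely reached.* Let $\theta=1/(4L^2)$. Let $1+x_\ell$ be the moment generating function at $\theta$ of the number of cells included in $\ell$ generations from one initial cell. Then $x_0=0$ and
$$
x_{\ell+1}=x_\ell+\tfrac12x_\ell^2+\tfrac12(e^\theta-1)(1+x_\ell)^2 .
$$
While $x_\ell\le1/(2L)$, the increment is at most $2\theta$. By induction, $x_L\le2\theta L$. Markov's inequality gives $P(|\mathbf T|>10ML)\le e^{-8\theta ML}\le e^{-2L}\le n^{-2}$. We may therefore ignore the cap outside an event of probability $1/n$.

*Comparison with continuous monitoring.* For a rounded atom $F$,
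$$
\mathbb S(F)-P_nF=(P_n-P)(F_\varnothing-F)+\{{\rm MoM}(\widehat F-F_\varnothing)-E(\widehat F-F_\varnothing)\}+E(\widehat F-F).
$$
Use Lemma 4 with $\Theta=4\Gamma^2$. Apply Bernstein's inequality and a union bound to the first term, and (F2) to the second. With probability at least $1-C/n$,
$$
\|\mathbb S-P_n\|_*\le CL(nM)^{-1/2}+n^{-1+o(1)}.
$$
By (F3), $E\|P_n-P\|_*^2\le C/n$. Chebyshev's inequality shows that $P\notin\mathcal C$ has probability at most $Cn^{-1/2}$, and the risk bound follows.

Now let $M/L^2\to\infty$. With probability tending to one, no continuous argument of order at most $r_n$ falls in any one interval $((l-1)/n,l/n]$ for more than $C\log n$ subjects. Rounding thus has effect $n^{-1+o(1)}$ under $P_n$ as well. Orders above $r_n$ are negligible by (F1). Hence
$$
\sup_{G\text{ tame}}|\mathbb S(G)-P_nG|=o_p(n^{-1/2}).
$$

*Localization.* Take any sequence $P'\in\mathcal M_{\rm v}$ with $\|P'-P\|_*\le2n^{-1/4}$. Writing $\pi_k$ for the conditional probability that $A_k=1$, consider
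$$
G=\sum_j\iint(\lambda_j-\lambda_j')\{N_j(dt,dx)-\lambda_j'\,d\nu_j\,dt\}+\sum_k(\pi_k-\pi_k')(A_k-\pi_k')+(\mu-\mu')(Y-\mu').\tag{S9}
$$
This function is tame and $P'G=0$, so $PG\to0$. But $PG$ is the sum of the squared $L^2(P)$ distances between the nuisance functions.

Given $Z_0$, all treatment sequences and histories have positive density under $P$. So every subsequence has a further subsequence along which the nuisance functions converge almost everywhere. By Fubini's theorem and dominated convergence, the weights, $v$ and $\nabla_jv$ then converge too. Since $|D|\le C^{N+1}$, each of $D(P',P)$, $D(P,P')$ and $D(P',P')$ converges to $D(P,P)$ in $L^2(P)$. The sequence was arbitrary, so the convergence is uniform over $P'\in\mathcal C$ on the event $P\in\mathcal C$.

*Conclusion.* For fixed $r_0$, the functions $G1\{N\le r_0\}$ with $G$ tame lie in a multiple of the closed symmetric convex hull of a bounded VC class. They form a Donsker class (van der Vaart and Wellner, 1996, Section 2.10). By (F3), the empirical process indexed by $G1\{N>r_0\}$ tends to zero in mean supremum as $r_0\to\infty$, uniformly in $n$. The empirical process indexed by all tame functions is therefore asymptotically equicontinuous in $L^2(P)$.

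By Lemma 1, every function $D$ in (S8) has mean exactly $\psi(P)$. Both quantities in (S8) thus equal $P_nD(P,P)+o_p(n^{-1/2})$. Truncation to $[0,1]$ is inactive with probability tending to one if $0<\psi(P)<1$. If $\psi(P)\in\{0,1\}$, then $D(P,P)$ is almost surely constant, and truncation only reduces the error. This proves (4).

For the variance, $D(\widetilde P,\widetilde P)$ and its square are tame. Their means under $\widetilde P$ and $P$ therefore differ by $o_p(1)$, and the $L^2(P)$ convergence above completes the proof. ∎

**Proof of Theorem 3, part 2.** Condition on $\widehat P$ and write $D=D(\widehat P,\widehat P)$. The map $F\mapsto\widehat F$ is linear. Lemmas 2 and 4 and Minkowski's inequality give
$$
E(\widehat D-D)^2\le CL/M\to0,\qquad|E(\widehat D-D)|\le C/n .
$$
Hence $P_n\widehat D=P_nD+o_p(n^{-1/2})$. The two assumptions on $\widehat P$ and Chebyshev's inequality give $P_nD=P_nD(P,P)+o_p(n^{-1/2})$. ∎

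**Proof of Theorem 4.** Let $P_0$ be the base law with $\mu(\mathbf a_Y,H)=1\{\tau_1\ge d'\}$. Call the path of $X_j$ *flat* if $\tau_1\ge d'$, and an *excursion* if $d\le\tau_1<\tau_2<d'\le\tau_3$. Put
$$
g(u)=(u^2+n^{-1/4})^{-1/2},\qquad\bar g=\int_0^T(T-u)g(u)\,du\asymp\log n .
$$
Let $\zeta$ equal $g(\tau_2-\tau_1)$ on excursions, $-\bar g$ on flat paths, and $0$ otherwise. Under $P_0$, every configuration of jumps of $X_j$ in $[0,d')$ has density $e^{-d'}$. So $\zeta$ has mean zero given the history before $d$.

Define $P_\theta$ by multiplying the path density in arm $\mathbf b$ by $1+\theta\zeta$, with $\theta=c(nm)^{-1/2}$. Then
$$
|\psi(P_\theta)-\psi(P_0)|=\theta\bar ge^{-d'}.
$$

To see that $P_\theta\in\mathcal M_{\rm v}$, let $u(t,h)=E_0(\zeta\mid H_t=h)$. The perturbed intensity is the ratio of the values of $1+\theta u$ after and before a jump. The first two derivatives of $g$ are $O(n^{3/8})$, so $\|\zeta\|_r\le Cn^{3/8}$. The argument for (S4) gives the same bound for $u$. Therefore $\|\log\lambda_j\|_r\le Cn^{-1/8}$. Also $|\lambda_j-1|\le Cn^{-3/8}$, because $|\zeta|\le Cn^{1/8}$.

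Fix a deterministic rule for querying $X_j$ in arm $\mathbf b$. Let $s_1<\dots<s_q$ be its visits in $(d,d')$ when the path is flat. Put $s_0=d$ and $z_i=s_i-s_{i-1}$. Consider the following report about the path before $d'$.

- For an excursion with $\tau_1\in(s_{i-1},s_i]$ and $\tau_2>s_i$, report $(i,\tau_2)$.
- For any other excursion, and for a flat path, report a blank.
- For any other path, report the path.

Because visits are chronological, the observed values of $X_j$ are a function of this report and of the path from $d'$ on. The latter has the same conditional law under $P_0$ and $P_\theta$.

Under $P_0$, the report $(i,\tau_2)$ has density $e^{-d'}z_i$. Since $g(u)\le1/u$, the perturbation changes this density by at most $\theta e^{-d'}\log\{1+z_i/(\tau_2-s_i)\}$. The contribution of each $i$ to the $\chi^2$ divergence is therefore at most
$$
\frac{\theta^2}{z_i}\int_0^\infty\log^2(1+z_i/u)\,du=\theta^2\int_0^\infty\log^2(1+1/u)\,du\le C\theta^2 .
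$$
The blank has probability at least $e^{-1}$. The change in its probability is minus the total change for the reports $(i,\tau_2)$, so by Cauchy–Schwarz it contributes at most $Cq\theta^2$. The remaining reports are unperturbed. Thus $\chi^2\le Cq\theta^2$.

For large $n$, the path is flat with conditional probability at least $1/4$ under $P_\theta$, and then at least $q$ visits occur. So $E_\theta[q\,1\{\mathbf A[1{:}k]=\mathbf b\}]\le4m$ for each subject. The Kullback–Leibler divergence is at most the $\chi^2$ divergence. By the chain rule over subjects, the divergence between the two laws of the whole sample is at most $Cnm\theta^2$, which is at most $1/2$ for small $c$. Le Cam's two-point bound gives worst-case risk at least $c\theta\bar g\ge c\log n/\sqrt{nm}$. ∎

## References

Aalen, O. O., Røysland, K., Gran, J. M., Kouyos, R., and Lange, T. (2016). Can we believe the DAGs? A comment on the relationship between causal DAGs and mechanisms. *Statistical Methods in Medical Research* **25**, 2294–2314.

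Adams, R., Saria, S., and Rosenblum, M. (2020). The impact of time series length and discretization on longitudinal causal estimation methods. arXiv:2011.15099.

Avin, C., Shpitser, I., and Pearl, J. (2005). Identifiability of path-specific effects. *Proceedings of IJCAI*, 357–363.

Deng, Y., Wei, H., Zeng, D., Song, R., and Zhou, X.-H. (2026). Estimating treatment effects through intermediate-event pathways with multi-state data. arXiv:2608.22608.

Duffie, D. and Glynn, P. (2004). Estimation of continuous-time Markov processes sampled at random time intervals. *Econometrica* **72**, 1773–1808.

Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Operations Research* **56**, 607–617.

Gill, R. D., van der Laan, M. J., and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Annales de l'Institut Henri Poincaré* **31**, 545–597.

Haji-Ali, A.-L., Nobile, F., and Tempone, R. (2016). Multi-index Monte Carlo: when sparsity meets sampling. *Numerische Mathematik* **132**, 767–806.

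Jacod, J. (1975). Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales. *Zeitschrift für Wahrscheinlichkeitstheorie* **31**, 235–253.

Jiang, N. and Huang, J. (2020). Minimax value interval for off-policy evaluation and policy optimization. *Advances in Neural Information Processing Systems* **33**.

Kalbfleisch, J. D. and Lawless, J. F. (1985). The analysis of panel data under a Markov assumption. *JASA* **80**, 863–871.

Kingman, J. F. C. (1963). Poisson counts for random sequences of events. *Annals of Mathematical Statistics* **34**, 1217–1232.

Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: a survey. *Foundations of Computational Mathematics* **19**, 1145–1190.

Ou, X., He, X., and Nabi, R. (2026). Inference for causal path-specific effects in longitudinal studies with repeated treatments and multiple mediators. arXiv:2610.34349.

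Pearl, J. (2001). Direct and indirect effects. *Proceedings of UAI*, 411–420.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research* **63**, 1026–1043.

Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. *Epidemiology* **3**, 143–155.

Ryalen, P. C., Stensrud, M. J., and Røysland, K. (2026). On causal inference with marked point process data. arXiv:2604.12977.

Rytgaard, H. C., Gerds, T. A., and van der Laan, M. J. (2022). Continuous-time targeted minimum loss-based estimation of intervention-specific mean outcomes. *Annals of Statistics* **50**, 2469–2491.

Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. *Cognitive Science* **37**, 1011–1035.

Shpitser, I. and Tchetgen Tchetgen, E. J. (2016). Causal inference with a graphical hierarchy of interventions. *Annals of Statistics* **44**, 2433–2466.

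Sun, J. and Crawford, F. W. (2023). The role of discretization scales in causal inference with continuous-time treatment. arXiv:2306.08840.

Tchetgen Tchetgen, E. J. and Shpitser, I. (2012). Semiparametric theory for causal mediation analysis: efficiency bounds, multiple robustness, and sensitivity analysis. *Annals of Statistics* **40**, 1816–1845.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Zhang, M., Joffe, M. M., and Small, D. S. (2011). Causal inference for continuous-time processes when covariates are observed only at discrete times. *Annals of Statistics* **39**, 131–173.

Zhou, X. (2022). Semiparametric estimation for causal mediation analysis with multiple causally ordered mediators. *JRSS Series B* **84**, 794–821.
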